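\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Dir}{\mathrm{Dir}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\inside}[1]{\stackrel{#1}{\longrightarrow}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\begin{document}

\title[Sharpness on oriented graphs]{Sharpness of percolation on oriented graphs by counting disjoint events}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 82B43.}

\begin{abstract}
We give a short proof of the theorem of Garet and Marchand on the sharpness of directional phase transitions for percolation on translation-invariant oriented graphs on $\Zd$. We compare two fixed values of the parameter and observe that certain pivotal events are pairwise disjoint. This gives the mean-field bound, with the same constant, without Russo's formula, differential inequality or correlation inequality. We then deduce their comparison with first-passage percolation, without renormalisation.
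\end{abstract}

\maketitle

For ordinary percolation on $\Zd$, the transition is sharp: below the critical point, the radius of the cluster of the origin has an exponential tail. This is due to Menshikov~\cite{Men} and Aizenman--Barsky~\cite{AB}, and Duminil-Copin--Tassion~\cite{DT1,DT2} found a very short proof, based on a quantity $\phi_p(S)$ attached to a finite set $S$. On an oriented graph with loops, a cluster may be infinite and yet bounded in some direction, so each direction has its own critical point. Garet and Marchand~\cite{GM} proved that each of these transitions is sharp.

Their proof adapts that of Duminil-Copin--Tassion, which applies Russo's formula and integrates a differential inequality. As the events now depend on infinitely many edges, they need three lemmas: one to condition on an infinite random set, a one-sided Russo inequality, and one to integrate a bound on a Dini derivative. Vanneuville~\cite{V1,V2} showed how to avoid derivatives on unoriented transitive graphs, by means of explorations and stochastic domination. His method gives the lower bound $(p-p_c)/p$, which is weaker than the bound $(p-p_c)/(p(1-p_c))$ needed here.

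In this note, we keep the quantity $\phi_p(S)$ and remove the differential inequality. Fix $q<p$ and couple the two percolations in the usual way. A connection at level $p$ may have many pivotal edges, but \emph{at most one of them is closed at level $q$ and starts in the $q$-cluster of the origin}. A sum over edges is thus a sum of probabilities of disjoint events, and the mean-field bound follows in one step. Apart from this remark, the proof uses only the independence of disjoint sets of edges and monotone convergence. It also applies word for word to ordinary percolation.

We first recall the model, then prove the sharpness theorem at full strength, and finally turn to first-passage percolation.

\section{The model and an example}

Let $\Dir$ be a finite non-empty subset of $\Zd$. We work on the oriented graph with vertex set $\Zd$ and edge set
$$E=\{(x,y):\; y-x\in\Dir\}.$$
Let $(U_e)_{e\in E}$ be independent variables, uniform on $[0,1]$ under $\P$. The edge $e$ is \emph{$p$-open} if $U_e\le p$, and $\P_p$ is the law of the set of $p$-open edges.

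Paths are oriented and finite, and may have length zero. We write $x\to A$ if an open path leads from $x$ to $A$, and $x\inside{S}A$ if such a path exists with all its vertices in $S$. When two parameters are in use, a subscript on the arrow specifies which one is meant. We set $C_+(x)=\{y:\;x\to y\}$.

Let $\Psi:\Zd\to\R$ be subadditive, that is, $\Psi(x+y)\le\Psi(x)+\Psi(y)$ for all $x,y$. In particular $\Psi(0)\ge0$. We put
$$r_\Psi(x)=\sup_{y\in C_+(x)}\Psi(y-x),\qquad p_c(\Psi)=\sup\{p\in[0,1]:\;\P_p(r_\Psi(0)=\infty)=0\}.$$
By translation invariance, all the $r_\Psi(x)$ have the same law. For $u\in\Rd$, the choice $\Psi_u=\langle\cdot,u\rangle$ gives the critical point $p_c(u)=p_c(\Psi_u)$ in direction $u$.

\subsection*{An example}
Take $d=2$ and $\Dir=\{(0,-1)\}\cup\{(j,1):\;|j|\le M\}$. By \cite[Theorem~1.1]{GM}, we have $p_c(e_2)<p_c(-e_2)$ when $M$ is large. Strictly between these two values, $C_+(0)$ is infinite with positive probability, but almost surely bounded in direction $-e_2$. Finite boxes cannot detect this, which is why infinite sets are allowed below. The example plays no role in the proofs.

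\section{Sharpness of the transition}

For $S\subset\Zd$, finite or not, let $\partial^+S=\{(x,y)\in E:\;x\in S,\ y\notin S\}$ and
$$\tau_p(S,x)=\P_p(0\inside{S}x),\qquad \phi_p(S)=p\sum_{(x,y)\in\partial^+S}\tau_p(S,x).$$
Both quantities are non-decreasing in $p$, and $\tau_p(S,x)=0$ unless $0,x\in S$. We define
$$\tilde p_c(\Psi)=\sup\Big\{p\in[0,1]:\;\phi_p(S)<1\text{ for some }S\ni0\text{ with }\sup_S\Psi<\infty\Big\}.$$

\begin{theorem}[{Garet--Marchand \cite[Theorem 2.1]{GM}}]\label{thm:main}
Let $\Psi:\Zd\to\R$ be subadditive.
\begin{enumerate}
\item\label{it:1} If $p<\tilde p_c(\Psi)$, there is $c>0$ such that $\P_p(r_\Psi(0)\ge n)\le e^{-cn}$ for every integer $n>\Psi(0)$.
\item\label{it:2} If $p>\tilde p_c(\Psi)$, then $\displaystyle\P_p(r_\Psi(0)=\infty)\ge\frac{p-\tilde p_c(\Psi)}{p(1-\tilde p_c(\Psi))}$.
\end{enumerate}
Consequently, $\tilde p_c(\Psi)=p_c(\Psi)$.
\end{theorem}

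In~\cite{GM}, point~\eqref{it:1} is stated for all $n\ge1$. This is the same range when $\Psi(0)<1$, for instance when $\Psi$ is a linear form or a norm. In general our range is the exact one: since $r_\Psi(0)\ge\Psi(0)$, the probability equals $1$ for $n\le\Psi(0)$.

The equality of the critical points is immediate from the two points, since $\P_p(r_\Psi(0)=\infty)$ vanishes below $\tilde p_c(\Psi)$ and is positive above. Each point rests on one lemma. We set $\Lambda_s=\{x\in\Zd:\;\Psi(x)\le s\}$, so that $\{r_\Psi(0)>s\}=\{0\to\Lambda_s^c\}$.

\medskip
$\bullet$ \emph{Below $\tilde p_c(\Psi)$.} This half is classical. It is the argument of Hammersley~\cite{Ham}, as presented in~\cite{DT2}, with a truncation because $S$ may be infinite.

\begin{lemma}\label{lem:sub}
If $0\in S\subset\Lambda\subset\Zd$, then
$$\P_p(0\to\Lambda^c)\le p\sum_{(x,y)\in\partial^+S}\tau_p(S,x)\,\P_p(y\to\Lambda^c).$$
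\end{lemma}

\begin{proof}
Let $B\ni0$ be finite and $\cC=\{z:\;0\inside{S\cap B}z\}$. An open path in $B$ from $0$ to $\Lambda^c$ leaves $\cC$ for the last time through some edge $(x,y)$. We have $y\notin S$, since otherwise $y$ would be in $\cC$. For $x\in F\subset S\cap B$ and $y\notin S$, the events $\{\cC=F\}$, $\{(x,y)\text{ is open}\}$ and $\{y\inside{F^c}\Lambda^c\}$ depend on disjoint sets of edges: those from $F$ to $S\cap B$, the edge $(x,y)$, and those starting outside $F$. Hence
$$\P_p(0\inside{B}\Lambda^c)\le\sum_{(x,y)\in\partial^+S}\ \sum_{F\ni x}\P_p(\cC=F)\,p\,\P_p(y\to\Lambda^c).$$
We bound $\sum_{F\ni x}\P_p(\cC=F)$ by $\tau_p(S,x)$ and let $B$ increase to $\Zd$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, point~\eqref{it:1}]
Choose $S\ni0$ and $\rho\in(0,1)$ such that $\phi_p(S)\le\rho$ and $\sup_S\Psi<\infty$. Let $L=1+\sup_S\Psi+\max_{\Dir}|\Psi|$. Then $S\subset\Lambda_L$, and $\Psi(y)\le L$ for each $(x,y)\in\partial^+S$. For such a $y$, subadditivity shows that $y\to\Lambda_{kL}^c$ implies $r_\Psi(y)>(k-1)L$. Lemma~\ref{lem:sub} thus gives, for $k\ge1$,
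$$\P_p(r_\Psi(0)>kL)\le\rho\,\P_p(r_\Psi(0)>(k-1)L)\le\dots\le\rho^k.$$
So $\P_p(r_\Psi(0)\ge n)\le\rho^{n/L-1}\le\rho^{n/(2L)}$ for $n\ge2L$. For the finitely many integers $n\in(\Psi(0),2L)$, the event requires an open edge out of $0$, so its probability is at most $1-(1-p)^{|\Dir|}<1$. Any small enough $c>0$ is therefore suitable.
\end{proof}

\medskip
$\bullet$ \emph{Above $\tilde p_c(\Psi)$.} The next lemma replaces Lemmas 2.2, 2.3 and 2.4 of~\cite{GM}. The random set $\cS$ of Step~2, and its link with closed pivotal edges, come from Duminil-Copin--Tassion~\cite{DT1,DT2}. What is new, to our knowledge, is the use of Step~1 in place of differentiation and integration. It is related to the ordering of pivotal edges along a path, which Menshikov~\cite{Men} already exploited. Singling out an edge that opens between two parameters is also a known way to bound connection probabilities from \emph{above}, by a union bound; see \cite[Section~6.3.3]{DMPS}. Here disjointness gives a bound from below.

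\begin{lemma}\label{lem:sup}
Let $0\in\Lambda\subset\Zd$ and $0<q<p\le1$. If $\phi_q(S)\ge1$ whenever $0\in S\subset\Lambda$, then
$$\P_p(0\to\Lambda^c)\ge\frac{p-q}{p(1-q)}.$$
\end{lemma}

\begin{proof}
For $e=(x,y)\in E$, let $A_e$ be the event that, \emph{in the graph with $e$ deleted},
$$0\to_q x,\qquad y\to_p\Lambda^c,\qquad 0\not\to_p\Lambda^c.$$
This event is independent of $U_e$. Put $\theta=\P_p(0\to\Lambda^c)$ and $N=\sum_{e\in E}\P(A_e)$. We show that
\begin{equation}\label{eq:two}
(p-q)N\le\theta\qquad\text{and}\qquad q(1-p)N\ge1-\theta.
\end{equation}
Together, these give $(p-q)(1-\theta)\le q(1-p)\theta$, which is the desired bound.

\smallskip
\emph{Step 1: $e$ opens between $q$ and $p$.} The events $D_e=A_e\cap\{q<U_e\le p\}$ have probability $(p-q)\P(A_e)$ and are contained in $\{0\to_p\Lambda^c\}$. The first inequality in~\eqref{eq:two} follows if they are pairwise disjoint.

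Take a configuration in which $0\to_p\Lambda^c$. Fix a self-avoiding $p$-open path $\gamma$ from $0$ to $\Lambda^c$, and let $K=\{z:\;0\to_q z\}$. Suppose that $D_e$ occurs, with $e=(x,y)$. Then $\gamma$ uses $e$, and $x\in K$. No vertex $z$ of $\gamma$ after $x$ lies in $K$. Indeed, a $q$-open path from $0$ to $z$ avoids $e$, as $U_e>q$, and continuing it along $\gamma$ would give a $p$-open path from $0$ to $\Lambda^c$ avoiding $e$. So $e$ is the edge through which $\gamma$ leaves $K$ for the last time, and there is only one such edge.

\smallskip
\emph{Step 2: $e$ is still closed at $p$.} Let $\cS=\{z:\;z\not\to_p\Lambda^c\}$, a subset of $\Lambda$. Fix $e=(x,y)$, and suppose that $y\notin\cS$ and $0\inside{\cS}_q x$. As $x\in\cS$ and $y\notin\cS$, we have $U_e>p$. Deleting $e$ then changes no connection, and since $0\in\cS$, the event $A_e$ occurs. Thus
\begin{equation}\label{eq:closed}
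(1-p)\,\P(A_e)\ge\P\big(y\notin\cS,\ 0\inside{\cS}_q x\big).
\end{equation}

Let $B\ni y$ be finite and $F\subset B$. We have $\cS\cap B=F$ if and only if
\begin{itemize}
\item no $p$-open path to $\Lambda^c$ has its first vertex, and no other, in $F$; and
\item each vertex of $B\setminus F$ is joined to $\Lambda^c$ by a $p$-open path avoiding $F$.
\end{itemize}
Indeed, the first condition is equivalent to $F\subset\cS$ (start a path at its last visit to $F$), and under it all $p$-open paths to $\Lambda^c$ avoid $F$. Neither condition involves an edge with both ends in $F$, so $\{\cS\cap B=F\}$ is independent of $\{0\inside{F}_q x\}$. Summing over $F\subset B\setminus\{y\}$, we get
$$\P\big(y\notin\cS,\ 0\inside{\cS\cap B}_q x\big)=\E\big[\1_{\{y\notin\cS\}}\,\tau_q(\cS\cap B,x)\big].$$
Let $B$ increase to $\Zd$. By monotone convergence, the right-hand side of~\eqref{eq:closed} equals $\E[\1_{\{y\notin\cS\}}\tau_q(\cS,x)]$. Multiplying by $q$ and summing over $e$, we obtain
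$$q(1-p)N\ge\E[\phi_q(\cS)]\ge\P(0\in\cS)=1-\theta.\qedhere$$
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}: point~\eqref{it:2}]
Let $\tilde p_c(\Psi)<q<p$ and $n\ge\Psi(0)$. By definition of $\tilde p_c(\Psi)$, Lemma~\ref{lem:sup} applies to $\Lambda_n$, so $\P_p(r_\Psi(0)>n)\ge\frac{p-q}{p(1-q)}$. Let $n$ tend to infinity, then let $q$ decrease to $\tilde p_c(\Psi)$.
\end{proof}

\section{Consequences for first-passage percolation}

The same coupling also shortens the passage from Theorem~\ref{thm:main} to the first-passage results of~\cite{GM}.

\subsection{Passage times to half-spaces}

Fix $p\in[0,1]$ and give the edge $e$ the passage time $t_e=\1_{\{U_e>p\}}$. Let $t(x,A)$ be the least total time of a path from $x$ to $A$, and $H_n(u)=\{x\in\Zd:\;\langle x,u\rangle\ge n\}$.

The next estimate is obtained in \cite[Theorem~3.5]{GM} by renormalisation, under the stronger assumption $p<\liminf_{v\to u}p_c(v)$. We use instead the sprinkling argument of Aizenman--Chayes--Chayes--Fr\"ohlich--Russo~\cite{ACCFR} (see also \cite[Section~2.6]{Gri}).

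\begin{theorem}\label{thm:fpp}
Let $u\in\Rd\setminus\{0\}$ and $p<p_c(u)$. There are $\kappa,\beta>0$ such that
$$\forall n\ge1\qquad\P\big(t(0,H_n(u))\le\kappa n\big)\le e^{-\beta n}.$$
\end{theorem}

\begin{proof}
Fix $q\in(p,p_c(u))$ and set $\delta=\frac{q-p}{1-p}\in(0,1)$. On the event $\{t(0,H_n(u))\le\kappa n\}$, select the first self-avoiding path from $0$ to $H_n(u)$ with time at most $\kappa n$, in some fixed enumeration of paths. Given $(t_e)_{e\in E}$, its edges of time $1$ are $q$-open independently with probability $\delta$, and its other edges are $q$-open. By Theorem~\ref{thm:main},
$$\delta^{\kappa n}\,\P\big(t(0,H_n(u))\le\kappa n\big)\le\P_q(r_{\Psi_u}(0)\ge n)\le e^{-cn}.$$
Take $\beta=c/2$ and $\kappa=c/(2\log(1/\delta))$.
\end{proof}

\subsection{Directions of bounded growth}

Assume now that $\Dir$ generates $\Zd$ as a semigroup. Then $t(x,y)\le R\|y-x\|$ for some constant $R$, where $\|\cdot\|$ is the $\ell^1$ norm. As in~\cite{GM}, Kingman's theorem~\cite{Kin} gives deterministic limits
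\begin{equation}\label{eq:mu}
\mu_p(x)=\lim_{k\to\infty}\frac{t(0,kx)}k\quad\text{almost surely, for all }x\in\Zd,
\end{equation}
and $\mu_p$ extends to a non-negative, positively homogeneous, Lipschitz function on $\Rd$. Let $A_p=\{x\in\Rd:\;\mu_p(x)\le1\}$ and
\begin{align*}
\mathrm{Bar}(A_p)&=\{u\in\Rd:\;\textstyle\sup_{x\in A_p}\langle x,u\rangle<\infty\},\\
\mathrm{BG}(p)&=\{u\in\Rd:\;\P_p(r_{\Psi_u}(0)=\infty)=0\}.
\end{align*}
The following corollary contains \cite[Theorem~3.2]{GM}, whose second inclusion involves only the interior of $\mathrm{BG}(q)$. It does not decide the boundary cases in \cite[Conjecture~3.1]{GM}.

\begin{coro}
For every $p\in[0,1]$,
$$\mathrm{int}(\mathrm{Bar}(A_p))\subset\mathrm{BG}(p)\qquad\text{and}\qquad\bigcup_{q>p}\mathrm{BG}(q)\subset\mathrm{Bar}(A_p).$$
\end{coro}

\begin{proof}
$\bullet$ Let $u\notin\mathrm{BG}(p)$. Choose a configuration in which~\eqref{eq:mu} holds and there are points $x_k$ with $t(0,x_k)=0$ and $\langle x_k,u\rangle\to\infty$. Along a subsequence, $x_k/\|x_k\|$ tends to some $x\ne0$ with $\langle x,u\rangle\ge0$. For $z\in\Zd$ and an integer $m\ge1$, put $n_k=\lfloor\|x_k\|/m\rfloor$. Dividing the inequality $t(0,n_kz)\le R\|n_kz-x_k\|$ by $\|x_k\|$, we get in the limit $\mu_p(z/m)\le R\|z/m-x\|$. Letting $z/m$ tend to $x$ gives $\mu_p(x)=0$, so $\R_+x\subset A_p$. For every $\epsilon>0$ we have $\langle x,u+\epsilon x\rangle>0$, hence $u+\epsilon x\notin\mathrm{Bar}(A_p)$. Thus $u\notin\mathrm{int}(\mathrm{Bar}(A_p))$.

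$\bullet$ Let $u\in\mathrm{BG}(q)$ with $q>p$. We may assume $u\ne0$. As $p<q\le p_c(u)$, Theorem~\ref{thm:fpp} applies. If $x\in\Zd$ and $\langle x,u\rangle>0$, then $kx\in H_n(u)$ for $n=\lfloor k\langle x,u\rangle\rfloor$, and letting $k$ tend to infinity gives $\mu_p(x)\ge\kappa\langle x,u\rangle$. This inequality is trivial when $\langle x,u\rangle\le0$, and it extends to $\Rd$ by homogeneity and continuity. So $\langle x,u\rangle\le1/\kappa$ on $A_p$.
\end{proof}

\end{document}
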